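\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Many-Particle Bound States in the Continuum and Their Fate under Nonreciprocal Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interacting Hatano-Nelson chain with a generalized boundary condition has $N$-boson bound states in the continuum (BICs) for every $N\ge3$. In the Hermitian limit they are exact embedded eigenstates on analytic curves in the strong-coupling regime. They survive nonreciprocal hopping up to a threshold that tends to $g=\frac12\ln3$ for every $N$. Below this value nonreciprocity removes the need for fine tuning: bound states enclosed by the continuum band exist throughout a strip of parameters, which widens as $|g|$ grows. The proof uses no Bethe ansatz and controls all orders of the strong-coupling expansion.
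\end{abstract}

\maketitle

{\it Introduction.-} Nonreciprocal hopping competes with localization \cite{HN}. It can unbind a particle from a defect, but it can also create single-particle bound states inside the loop traced by a complex band \cite{Gong,Fang}. Much less is known when the bound state owes its existence to interactions.

A bound state in the continuum (BIC) \cite{NW} of two interacting particles was found by Zhang, Braak, and Kollar \cite{ZBK}. Liu and Chen \cite{LC} obtained its counterpart in a nonreciprocal Bose-Hubbard chain with a generalized boundary condition (GBC), and showed that nonreciprocity shrinks its region of existence. For three particles they gave numerical evidence and noted the lack of analytical results. They later constructed many-particle BICs in an integrable Hermitian chain of spinless fermions \cite{LC2}. For Bose-Hubbard chains, the published evidence that we know of is numerical, perturbative, or from circuit simulations \cite{SAU,Sun,Huang}. For a site impurity, Sugimoto, Ashida, and Ueda \cite{SAU} proved that no finite sum of Bethe waves gives a three-boson bound state, and left the rigorous existence of their many-body BICs open. The difficulty is that a numerical or finite-order calculation cannot exclude a very small decay width.

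In this Letter we prove the existence of BICs for every $N\ge3$ in the GBC model of Ref.~\cite{LC}, and determine their fate at $g\neq0$. We start from the exchange binding of a dimer and a monomer \cite{VPS}; see Refs.~\cite{PHF,Zhao} for related edge states. We then arrange that only one decay channel is open and cancel the emission into it. Such a cancellation was proposed for few-body resonances in Ref.~\cite{Happ}. Here we show that it occurs exactly in the full $N$-body problem.

{\it Model and spectrum.-} On the infinite chain the model is
\begin{align}
H_g={}&-\sum_j t_j\left(e^{g}a_j^\dagger a_{j+1}+e^{-g}a_{j+1}^\dagger a_j\right)\notag\\
&+\frac U2\sum_j n_j(n_j-1),\label{H}
\end{align}
with $t_0=\gamma>0$ and all other $t_j=1$. We take $u=-U>0$. The repulsive case follows from $a_j\to(-1)^ja_j$.

We call sites $0,1$ the \emph{link} and rename them $L,R$. The other sites form two \emph{leads}, labeled $x=\pm1,\pm2,\dots$ by their signed distance from the link. Changing the sign of the operators on $L$ and on the left lead turns $-H_{g=0}$ into
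\begin{align}
\mathcal H&=\mathcal H_0+T,\qquad \mathcal H_0=h+\frac u2\sum_x n_x(n_x-1),\notag\\
h&=\frac u2\sum_{j=L,R}n_j(n_j-1)-\gamma(a_L^\dagger a_R+a_R^\dagger a_L).
\end{align}
Here $T$ is hopping with amplitude $+1$ on all remaining bonds. Let $X=\sum_x xn_x$, which differs from $\sum_j jn_j$ by a bounded operator. By the imaginary gauge transformation, a bound state of $H_g$ with energy $E$ corresponds to a solution of
\begin{equation}
\mathcal H\Psi=-E\Psi,\qquad e^{-gX}\Psi\in\ell^2 .\label{gauge}
\end{equation}

We select an eigenstate $|\epsilon\rangle$ of $h$ with $N-3$ bosons and an eigenstate $|\epsilon'\rangle$ with $N-1$ bosons, and write
\begin{equation}
E_*=\epsilon+u,\qquad \delta=\epsilon'-E_*,\qquad E=-E_*-e .
\end{equation}
The detuning $\delta$ and a small parameter $\lambda$ serve as coordinates in the $(\gamma,U)$ plane.

For $N=3$ we put $\lambda=1/\gamma$. The state $|\epsilon\rangle$ is the vacuum and $|\epsilon'\rangle$ is the highest two-boson state, so that
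\begin{equation}
\delta=\tfrac12\big(\sqrt{u^2+16\gamma^2}-u\big),\qquad u=4\gamma^2/\delta-\delta .\label{d3}
\end{equation}
For $N\ge4$ we put $\lambda=1/u$ and use the levels supplied by the lemma below. It involves two second-order amplitudes, one for absorbing a dimer and one for transmitting a monomer:
\begin{align}
m&=\sqrt2\,\langle\epsilon'|a_R^\dagger(E_*-h)^{-1}a_R^\dagger|\epsilon\rangle,\label{m}\\
\tau&=\langle\epsilon'|a_L(E_*-h)^{-1}a_R^\dagger+a_R^\dagger(E_*-h)^{-1}a_L|\epsilon'\rangle .\label{tau}
\end{align}

{\bf Lemma.} {\it For each $N\ge4$ there are a ratio $\gamma/u=\rho_N$ and levels $\epsilon,\epsilon'$ such that, at this ratio:

(a) $\delta=0$ and $\partial_\gamma\delta\ne0$.

(b) The $N$-boson eigenspace of $\mathcal H_0$ at $E_*$ is spanned by $|\epsilon\rangle$ with a dimer and a monomer in the leads, and $|\epsilon'\rangle$ with one monomer in the leads.

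(c) $m\neq0$ and $\tau\ne0$.

One can take $\rho_4=1/2$, $\rho_5=\sqrt{5/18}$, and $(N-4)/2<\rho_N\le(2N-7)/4$ for $N\ge6$.}

The lemma concerns only the two-site problem and is proved in the Supplemental Material below.

For $\delta>0$ we shall see that $|\epsilon'\rangle$ continues to an exact bound state of $N-1$ bosons, the \emph{core}, with energy $E_c=-E_*-\delta+O(\lambda)$. Adding a distant boson gives the continuum band
\begin{equation}
E_c-2\cos(k-ig),\qquad k\in[0,2\pi).\label{band}
\end{equation}
This is an interval for $g=0$ and an ellipse otherwise. Following Ref.~\cite{LC}, we compare a level at $g\neq0$ with the range of real parts of the band. Set
\begin{equation}
z=\frac1{\sqrt3},\quad e_0=z+\frac1z=\frac4{\sqrt3},\quad g_*=\tfrac12\ln3 .
\end{equation}

{\bf Theorem.} {\it Fix $N\ge3$. The following hold for sufficiently small $\lambda$.

(i) For each reflection parity there is an analytic curve $\delta=\delta_\pm(\lambda)=\sqrt3+O(\lambda)$ on which $H_{g=0}$ has an exponentially localized eigenstate. Its energy
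\begin{equation}
E=-E_*-\frac4{\sqrt3}+O(\lambda)=E_c-\frac1{\sqrt3}+O(\lambda)\label{E}
\end{equation}
is embedded in the band \eqref{band}.

(ii) This state gives a bound state of $H_g$, with the same energy, for $|g|<g_c$ but not for $|g|>g_c$. The threshold obeys $g_c\to g_*$ as $\lambda\to0$.

(iii) Let $g=0$ and let $\delta$ range over a fixed compact subset of $|\delta-e_0|<2$. There is an $r>0$, independent of $\lambda$, such that an eigenvalue with $|e-e_0|<r$ exists only on the curves of (i).

(iv) Fix $0<|g|<g_*$ and a compact subset of
\begin{equation}
|\delta-e_0|<2\cosh g .\label{strip}
\end{equation}
For every $\delta$ in it, $H_g$ has an exponentially localized eigenstate with $e=e_0+O(\lambda)$. Its energy is enclosed by the band \eqref{band}.}

For example, the three-boson BIC has
\begin{equation}
U=-\frac{4\gamma^2}{\sqrt3}+O(\gamma),\qquad E=U-\frac4{\sqrt3}+O(\gamma^{-1}).
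\end{equation}
The four-boson BIC lies on $\gamma=|U|/2-\sqrt3+O(|U|^{-1})$. The error terms concern only the location of these states. Their widths are exactly zero.

{\it Exact reduction.-} Let $D=\sum_x|x|n_x$. Let $Y$ be the second largest of the particles' distances from the link, counted with multiplicity. We use norms $\|\Psi\|_w=\|e^w\Psi\|$, where $w$ is a fixed linear combination of $X,D,Y$, or a truncation $\min(aD,j)$. These weights commute with $\mathcal H_0$ and change by a bounded amount in one hop. Hence $T$ is bounded in each norm, uniformly in $j$. This is the Combes-Thomas device \cite{CT}.

Let $P$ project onto the states listed in part (b) of the lemma, and put $Q=1-P$. For $N=3$ we also include in $P$ the odd two-boson link state, of energy $u$, with one monomer in the leads. The other levels of $\mathcal H_0$ for $N=3$ are
\begin{gather*}
0,\quad 3u,\quad \pm\gamma,\quad u\pm\gamma,\quad-\delta,\\
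u\pm2\gamma+O(1),\quad 3u+O(1).
\end{gather*}
Thus $G=Q(E_*-\mathcal H_0)^{-1}Q=O(\lambda)$ for every $N$. The link eigenvectors and $G$ are analytic in $(\lambda,\delta)$ up to $\lambda=0$, by Eq.~\eqref{d3} or by the lemma.

Eliminating $Q\Psi$ \cite{Feshbach} shows that, in each weighted space, the eigenvalue equation is equivalent to $FP\Psi=0$, where
\begin{align}
F&=P(\mathcal H-E_*-e)P+W,\notag\\
W&=PTG\sum_{l\ge0}[(T-e)G]^lTP .\label{F}
\end{align}
For small $\lambda$ the series converges in norm. It is analytic in $(\lambda,\delta,e)$, and $W=O(\lambda)$. Also $\|Q\Psi\|_w=O(\lambda)\|P\Psi\|_w$.

The same reduction applies to $N-1$ bosons. The resonant states are then $|\epsilon'\rangle$, the states $|\epsilon\rangle$ with a dimer in a lead, and, for $N=3$, the odd link state. No single hop connects them. Hence $F+e$ equals $\delta$ on $|\epsilon'\rangle$ and $0$ on the rest, up to $O(\lambda)$. The simple isolated eigenvalue $\delta$ persists and gives the core $\Phi=|\epsilon'\rangle+O(\lambda)$, in any of our norms. Attaching distant wave packets to it shows that Eq.~\eqref{band} belongs to the essential spectrum.

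{\it Channels and edge state.-} Return to $N$ bosons and split the range of $P$ into three parts. Part $A$ consists of $|\epsilon\rangle$ with a dimer at $y$ and a monomer at $x$. Part $B$ consists of $|\epsilon'\rangle$ with a monomer at $x$. Part $C$ is empty for $N\ge4$. For $N=3$ it consists of the odd link state with a monomer, together with the configurations having $|y|=1$ and $xy<0$, which we remove from $A$.

Let $(Kf)(x)=f(x+1)+f(x-1)$ on $x\ge1$, with $f(0)=0$. The operator $PTP$ is a direct sum of half-line chains. Each chain equals $K$, except when the dimer and monomer are in the same lead. There the exchange of occupations $(1,2)\leftrightarrow(2,1)$ has amplitude $2$. For each $d\ge1$, the configurations
\[
(y=d+1,\ x\le d)\quad\text{and}\quad(y=d,\ x\ge d+1)
\]
form a chain $K_d$. It differs from $K$ only in having amplitude $2$ on the bond $(d,d+1)$.

Since $K_d-K$ has one positive eigenvalue, $K_d$ has at most one eigenvalue above $2$. For $d=1$ it is $e_0$, with eigenvector
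\begin{equation}
\varphi(1)=z/2,\qquad\varphi(x)=z^x\quad(x\ge2).\label{phi}
\end{equation}
We denote this edge state in the two leads by $\varphi_R$ and $\varphi_L$. For $d\ge2$ the eigenvalue is at least $1+\sqrt2>e_0$, as follows by restricting to four sites with amplitudes $1,2,1$. Thus $e_0$ is separated, uniformly in $d$, from the rest of the spectrum in $A\oplus C$.

This separation also holds in weighted norms. With $G_0=(K-e)^{-1}$ and $V=K_d-K$,
\[
(K_d-e)^{-1}=G_0-G_0VG_0+G_0V(K_d-e)^{-1}VG_0 .
\]
For any $a'<g_*$ and $e$ near $e_0$, this kernel is bounded by ${\rm const}\times e^{-a'|x-x'|}$, uniformly in $d$. For $d=1$ the pole is first removed by a Cauchy integral. Along a chain, $D$ and $X$ have slope $\pm1$ apart from one bounded jump, and $Y$ changes by at most one. Hence $PTP-e$ has a bounded inverse on the complement of $\varphi_{R,L}$ in $A\oplus C$ for
\begin{equation}
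w=aD+bX+cY,\qquad |a|+|b|<g_* ,\label{weights}
\end{equation}
and likewise for $w=\min(aD,j)$ with $0<a<g_*$.

On $B$ the leading operator is $K-\omega$, with $\omega=e-\delta$. Let $s$ solve $Ks=\omega s$ with $s(0)=0$ and $s(1)=1$. Suppose that $\omega$ lies inside the ellipse $2\cos(k+ia)$, $a>0$, so that $s$ grows at a rate smaller than $a$. With the weight $e^{ax}$, the equation $(K-\omega)f=v$ is solvable exactly when $\sum_xs(x)v(x)=0$. Its unique solution is
\begin{equation}
f(x)=\sum_{x'>x}s(x'-x)v(x').\label{back}
\end{equation}
With the weight $e^{-ax}$ it is solvable for every $v$ and every prescribed $f(1)$:
\begin{equation}
f(x)=f(1)s(x)+\sum_{x'<x}s(x-x')v(x').\label{forw}
\end{equation}
Both formulas define bounded maps, by Young's inequality.

Finally we need the coupling out of $A$. We claim that $W_{BA}/m$ and $W_{CA}/m$ are analytic up to $\lambda=0$, and that only the term $PTGTP$ contributes to their limits. For $N\ge4$ this is immediate, since $m/\lambda$ has a nonzero limit.

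For $N=3$ we have $|\epsilon'\rangle=(|2,0\rangle+|0,2\rangle)/\sqrt2+O(\lambda)$, and Eqs.~\eqref{m} and \eqref{tau} give
\begin{equation}
m=\frac{\sqrt2}u[1+O(\lambda)],\qquad \tau=\frac\lambda4+O(\lambda^2).\label{mt3}
\end{equation}
The leading term of $\tau$ comes from the link states $|2,1\rangle$ and $|1,2\rangle$, on which $E_*-h=2\gamma\sigma_x$. Now $m$ is of order $\lambda^2$. The only first hop from $A$ whose denominator is not of order $u$ takes the monomer onto the link. By the definition of $A$, the dimer then has $|y|\ge2$. The next hop either returns to $A$, which ends the path, or breaks the dimer. Every path from $A$ to $B\oplus C$ therefore has a denominator of order $u$. Terms with further denominators are $O(\lambda^3)$, which proves the claim.

The only two-hop process from $\varphi_R$ to $B$ moves the dimer from $y=1$ onto the link. It has amplitude $m$ and leaves the monomer in place. Thus $m^{-1}W_{BA}\varphi_R\to v_0$, supported in the right lead, with
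\begin{equation}
v_0(1)=0,\qquad v_0(x)=z^x\quad(x\ge2).
\end{equation}
Using $\sum_{x\ge1}s(x)z^x=z/(1-\omega z+z^2)$, we find the emission amplitude
\begin{equation}
\sum_xs(x)v_0(x)=\frac{z^2(\omega-z)}{1-\omega z+z^2}.\label{amp}
\end{equation}
It has a simple zero at $\omega=z$, inside the band.

{\it Construction of the BIC.-} We now prove (i). Fix a parity, and let $\varphi$ be the combination of $\varphi_R$ and its mirror image with that parity. Use the weight $aD+cY$ with $0<a<g_*$ and $c\ge0$. Write
\[
P\Psi=(\varphi+\chi,\ mf,\ mf_C),\qquad\chi\perp\varphi ,
\]
and divide the $B$ and $C$ components of $FP\Psi=0$ by $m$. The resulting system is analytic up to $\lambda=0$, where it reads
\begin{align}
(T_A-e)(\varphi+\chi)&=0,\notag\\
(K+\delta-e)f+v_0+J\chi&=0,\label{sys}\\
(T_C-e)f_C+J'(\varphi+\chi)&=0 .\notag
\end{align}
Here $T_A,T_C$ are the blocks of $PTP$, and $J,J'$ are the limits of $W_{BA}/m$ and $W_{CA}/m$. One solution is
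\begin{equation}
\chi=0,\quad e=e_0,\quad\delta=\sqrt3,\quad f(x)=-z^{x+1},\label{sol}
\end{equation}
with $f_C$ determined by the last equation.

We treat $\delta$ as an unknown, together with $\chi,e,f,f_C$. The linearization at Eq.~\eqref{sol} is block triangular. Its first block,
\[
(\dot\chi,\dot e)\mapsto(T_A-e_0)\dot\chi-\dot e\varphi,
\]
is invertible because $e_0$ is simple and isolated in this parity sector. The second block is
\[
(\dot f,\dot\delta)\mapsto(K-z)\dot f+\dot\delta f .
\]
It is invertible by Eq.~\eqref{back}, since $\sum_xs(x)f(x)=-z^2\ne0$. The third block, $T_C-e_0$, is invertible as well.

The analytic implicit function theorem therefore gives a locally unique real solution for all small $\lambda$. It is an exact eigenvector of finite weighted norm. Its energy is Eq.~\eqref{E}, which lies inside $(E_c-2,E_c+2)$. This proves (i). By local uniqueness, different choices of $a$ and $c$ give the same curve and state for small $\lambda$.

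{\it Phase diagram of the BIC.-} We first prove (ii). By parity and H\"older's inequality, the values of $g$ with $e^{-gX}\Psi\in\ell^2$ form a symmetric interval, whose endpoint is $g_c$. Since $|X|\le D$ and $a<g_*$ was arbitrary, $\liminf g_c\ge g_*$.

Suppose that $e^{-gX}\Psi\in\ell^2$ for a fixed $g>g_*$ and arbitrarily small $\lambda$. Parity gives $e^{g|X|}\Psi\in\ell^2$. Choose $\theta<1$ with $a=\theta g>g_*$, and put $c=4a/(1-\theta)$. The construction gives $e^{cY}\Psi\in\ell^2$ for small $\lambda$. On the range of $P$ we have $|X|\ge D-4Y$, so H\"older's inequality yields $e^{aD}P\Psi\in\ell^2$.

In this norm the leading part of $F$, at $e=e_0$ and $\delta=\sqrt3$, has a bounded left inverse. For the uniform chains it is Eq.~\eqref{back}, because $e_0=2\cosh g_*$. For $K_d$ we solve the recurrence from infinity in the same way. Only one bond is changed, so the kernel is bounded by ${\rm const}\times e^{g_*(x'-x)}$, uniformly in $d$. No nonzero homogeneous solution decays at the rate $a$. Hence $FP\Psi=0$ implies $\|P\Psi\|_{aD}\le O(\lambda)\|P\Psi\|_{aD}$, a contradiction. This proves (ii).

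For (iii), let $\Psi\in\ell^2$ be an eigenvector of definite parity with $e$ near $e_0$. We first show that it decays exponentially. For $|x|\ge2$, the overlap $p(x)=\langle\Phi|a_x\Psi\rangle$ satisfies
\[
p(x+1)+p(x-1)-(E_c-E)p(x)=-u\langle n_x\Phi|a_x\Psi\rangle .
\]
The right side decays at least as fast as the core. Since $|E_c-E|<2$, no nonzero homogeneous solution is square summable. Thus $p$ is given by Eq.~\eqref{back} and decays equally fast.

Take $w=\min(aD,j)$ with $0<a<g_*$. From $\Phi=|\epsilon'\rangle+O(\lambda)$ and the bounded inverse on $A\oplus C$ we obtain
\begin{align*}
\|\Psi_B\|_w&\le\|p\|_w+O(\lambda)\|P\Psi\|_w,\\
\|\Psi_{A\oplus C}\|_w&\le{\rm const}\,\|\Psi\|+O(\lambda)\|P\Psi\|_w ,
\end{align*}
uniformly in $j$. Absorbing the last terms and letting $j\to\infty$ gives $\|P\Psi\|_{aD}<\infty$.

The left inverse \eqref{back} now gives $\Psi_{B\oplus C}=O(m)\|\Psi_A\|_{aD}$. After normalization, the $A$ equation gives $\Psi_A=\varphi+O(\lambda)$ and $e=e_0+O(\lambda)$. The solvability condition on $B$, together with Eq.~\eqref{amp}, forces $\omega=z+O(\lambda)$. The state is therefore within $O(\lambda)$ of Eq.~\eqref{sol}, and local uniqueness proves (iii).

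For (iv), take $g>0$ by reflection, and use $w=-gX+aD$ with $a>0$ small. This weight decreases along the right lead and increases along the left one. By Eq.~\eqref{strip}, we may use Eq.~\eqref{forw} on the right half of $B$ and Eq.~\eqref{back} on the left half. A standing wave is now allowed on the right, and only the wave on the left must cancel.

Normalize $\varphi_{R,L}$, and let $\beta$ be the state of $B$ at $x=-1$. For $\xi\in\mathbb C^3$, consider the bordered (Grushin) problem
\begin{gather*}
F\psi=c_1\varphi_R+c_2\varphi_L+c_3\beta,\\
\big(\langle\varphi_R|\psi\rangle,\ \langle\varphi_L|\psi\rangle,\ \psi_B(1)\big)=\xi .
\end{gather*}
For $W=0$, the bordered operator is boundedly invertible when $e$ is in a small complex disk around $e_0$, by Eqs.~\eqref{weights}--\eqref{forw}. The solution is then $\psi=\xi_1\varphi_R+\xi_2\varphi_L+\xi_3s_R$, where $s_{R,L}$ denotes $s$ on the indicated half of $B$. Invertibility persists for small $\lambda$. It defines an analytic $3\times3$ matrix by $(c_1,c_2,c_3)^{\mathsf T}=\mathcal M(e)\xi$, and $F$ has a kernel exactly when $\det\mathcal M=0$.

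Pairing the equation with $\varphi_R$, $\varphi_L$, and $s_L$ gives
\begin{align*}
\mathcal M&={\rm diag}(e_0-e,\ e_0-e,\ 0)+O(\lambda),\\
\mathcal M_{33}&=\sum_xs_L(x)(Ws_R)(x)+O(\lambda^2)=\tau+O(\lambda^2).
\end{align*}
The last equality holds because two hops can connect the halves of $B$ only from $x=1$ to $x=-1$. By the lemma or Eq.~\eqref{mt3}, $\tau/\lambda$ has a nonzero limit. Therefore
\begin{equation}
\frac{\det\mathcal M}{\tau}=(e-e_0)^2+O\big(\lambda|e-e_0|+\lambda^2\big).
\end{equation}
Rouch\'e's theorem gives two zeros, counted with multiplicity, at $e=e_0+O(\lambda)$. By Eq.~\eqref{gauge}, each is an eigenvalue of $H_g$ with an exponentially localized eigenstate. Finally, $E-E_c=\delta-e_0+O(\lambda)$ lies inside the ellipse. This completes the proof.

{\it Summary and discussion.-} We have extended the existence of BICs in the model \eqref{H} from two bosons to any number. The limiting threshold $\frac12\ln3$ is independent of $N$ because it is the decay rate of the edge state \eqref{phi}. In the window studied, the Hermitian BICs exist only on curves. Any fixed $0<|g|<g_*$ opens these curves into the strip \eqref{strip} at strong coupling, in contrast to the shrinking found for two particles. The additional states are interacting analogs of the hidden bound states of Ref.~\cite{Gong}.

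The result has three limitations. First, it requires sufficiently strong coupling, depending on $N$, and does not decide whether the particular states seen numerically in Refs.~\cite{LC,SAU,Sun} are exact. Second, the band involved has one free particle. At $g\ne0$ it therefore surrounds the level, whereas the two-particle band of Ref.~\cite{LC} fills a region of the complex plane. Third, away from the curves we have not determined whether the eigenvalues in (iv) are real.

\section*{Supplemental Material: proof of the lemma}

Set $u=1$ and $n=N-3$, and let $h_k$ be the restriction of $h$ to $k$ bosons. It is an irreducible tridiagonal matrix, so its levels are simple and alternate in parity. The interaction energy of the leads is an integer $p\ge0$.

\subsection*{I. Four and five bosons}

Represent link states by polynomials in $L=a_L^\dagger$ and $R=a_R^\dagger$, with $\|L^iR^j\|^2=i!\,j!$. Then
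\[
h=\tfrac12(L^2\partial_L^2+R^2\partial_R^2)-\gamma(L\partial_R+R\partial_L).
\]
The levels of $h_1$ are $\pm\gamma$. Those of $h_2$ are $1$ and $(1\pm\sqrt{1+16\gamma^2})/2$. Those of $h_3$ solve
\begin{equation}
(E-3)(E-1\pm2\gamma)=3\gamma^2.\label{h3}
\end{equation}

For $N=4$ take $\gamma=1/2$, $\epsilon=1/2$, $\epsilon'=3/2$, and
\[
|\epsilon\rangle\propto L-R,\qquad|\epsilon'\rangle\propto L^3+3L^2R-3LR^2-R^3 .
\]
Nearby, $\delta=1-\sqrt{1-2\gamma+4\gamma^2}$, which gives (a).

No level with $k=0,2$ is a half-odd integer. The level $-1/2$ with $k=1$ would need $p=2$, which is impossible for three bosons. For $k=4$, the odd and even blocks of $h_4-3/2$ have determinants $23/4$ and $-85/8$. This gives (b).

With the unnormalized states above,
\[
(E_*-h_2)^{-1}a_R^\dagger|\epsilon\rangle=6L^2-6LR+4R^2,
\]
so $m\propto48$. List coefficients in increasing powers of $R$. Applying $(E_*-h)^{-1}$ to $a_L|\epsilon'\rangle$ and to $a_R^\dagger|\epsilon'\rangle$ gives, respectively,
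\begin{gather*}
(18,-12,6),\\
\tfrac1{1955}(-158,-1422,138,5378,1032).
\end{gather*}
Hence $\tau\propto144-63312/1955\ne0$.

For $N=5$ take $\gamma^2=5/18$, $\epsilon=5/3$, $\epsilon'=8/3$, and
\begin{align*}
|\epsilon\rangle&\propto L^2-\tfrac{12}5\gamma LR+R^2,\\
|\epsilon'\rangle&\propto L^4+12\gamma L^3R-12\gamma LR^3-R^4 .
\end{align*}
Nearby, $\delta=3-\frac12\sqrt{9+16\gamma^2}-\frac12\sqrt{1+16\gamma^2}$, which gives (a).

For $k\le2$, (b) follows from the listed levels. For $k=3$, Eq.~\eqref{h3} fails at $E=8/3$ and $5/3$ because $\gamma$ is irrational. For $k=5$ the characteristic polynomials are
\[
[(E-10)(E-6)-5\gamma^2](E-4\pm3\gamma)-8\gamma^2(E-10),
\]
and their irrational parts do not vanish at $E=8/3$.

Applying $(E_*-h)^{-1}$ to $a_R|\epsilon'\rangle$ and to $a_R^\dagger|\epsilon'\rangle$ gives, respectively,
\begin{gather*}
\tfrac{12}{13}(-6\gamma,\,11,\,-24\gamma,\,-7),\\
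\tfrac1{48395}(-4938\gamma,\,-36212,\,-117816\gamma,\\
\qquad189500,\,315762\gamma,\,18560).
\end{gather*}
Hence $m\propto144/13$ and
\[
\tau\propto\gamma\left(\frac{13824}{13}-\frac{45887904}{48395}\right)\ne0 .
\]

\subsection*{II. Six or more bosons: the resonance}

Now let $n\ge3$, and let $\psi_k$ be the normalized ground state of $h_k$, with energy $\epsilon_k$. We take $\epsilon=\epsilon_n$ and $\epsilon'=\epsilon_{n+2}$. The difference $\epsilon_{n+2}-\epsilon_n$ equals $n$ at $\gamma=0$ and tends to $-\infty$ as $\gamma\to\infty$. We choose $\gamma=\rho_N$ where it equals $1$.

In terms of a spin $k/2$,
\[
h_k=k^2/4-k/2+S_z^2-2\gamma S_x .
\]
Put $b_\pm=(a_L\pm a_R)/\sqrt2$, $q=b_-^\dagger b_-$, and $\Lambda=b_-^\dagger b_+$. Then $S_x=k/2-q$, $S_z=(\Lambda+\Lambda^\dagger)/2$, and
\begin{align}
h_k&=-\gamma k+\tfrac14k(k-1)+\tilde h_k,\notag\\
\tilde h_k&=2\gamma q+S_z^2-k/4\notag\\
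&=2\gamma q+\tfrac12q(k-q)+\tfrac14(\Lambda^2+\Lambda^{\dagger2}).\label{ht}
\end{align}
The blocks of even and odd $q$ are tridiagonal with positive off-diagonal entries. Their lowest eigenvectors can therefore be given the signs $(-1)^{\lfloor q/2\rfloor}$. The ground state is in the even block.

{\it Gap.} Let $\chi$ be the first excited state, which is odd, and let $\Delta>0$ be the gap. The sign pattern gives $\alpha=\langle\chi|\Lambda\psi_k\rangle>0$ and $\alpha'=\langle\chi|\Lambda^\dagger\psi_k\rangle\le0$. From $[h,S_z]=\gamma(\Lambda-\Lambda^\dagger)$ we get $\Delta(\alpha+\alpha')=2\gamma(\alpha-\alpha')$. Hence
\begin{equation}
\Delta\ge2\gamma .\label{gap}
\end{equation}

{\it Concavity.} We use the exact phase representation of Ref.~\cite{ADS}. Substitute $L=e^{i\theta/2}$ and $R=e^{-i\theta/2}$ in the polynomial, and multiply it by $e^{\gamma\cos\theta}$. Then $S_z^2-2\gamma S_x$ becomes
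\[
-\partial_\theta^2+\gamma^2\sin^2\theta-\gamma(k+1)\cos\theta .
\]
Even states obey a Neumann condition at $0$. At $\pi$ the condition is Neumann for even $k$ and Dirichlet for odd $k$. The number $\epsilon_k-k^2/4+k/2$ is an eigenvalue of this Sturm-Liouville problem, and it is the lowest one at $\gamma=0$. Simple eigenvalues cannot cross, so it is the lowest for all $\gamma$.

For fixed boundary conditions, the lowest eigenvalue is a minimum of affine functions of the real variable $k$. It is strictly concave, since different $k$ have different minimizers. Its slope is $-\gamma\langle\cos\theta\rangle>-\gamma$. Therefore
\begin{align}
\epsilon_{k+2}-\epsilon_k&>k-2\gamma,\label{slope}\\
\epsilon_{n+2}-2\epsilon_n+\epsilon_{n-2}&<2 .\label{conc}
\end{align}

{\it Proof of (b).} Define $\mu_k$ and $\eta_k$ by
\[
\mu_k=\epsilon_k-\epsilon_{k-1}=\tfrac12(k-1)-\gamma-\eta_k .
\]
By the Perron-Frobenius theorem, $\epsilon_k$ is also the ground energy of $k$ distinguishable particles. The product of $\psi_{k-1}$ with one particle in the orbital $b_+$ is then a trial state, and it gives $\eta_k\ge0$. Equation \eqref{slope} gives $\eta_k+\eta_{k+1}<1/2$.

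With $\bar\eta=(\eta_{n+1}+\eta_{n+2})/2\in[0,1/4)$, the resonance condition yields
\begin{align}
\gamma&=\tfrac14(2n-1)-\bar\eta>\tfrac12(n-1)\ge1,\label{gam}\\
\mu_{n+j}&=\tfrac14(2j-1)+\bar\eta-\eta_{n+j}.\label{mu}
\end{align}
Thus $0<\mu_{n+1}<1/2$, $-3/4<\mu_n<0$, and $\mu_{n+3}>0$. Also $\mu_{n-1}<0$, and $\mu_k<-1$ for $k\le n-2$.

Together with Eq.~\eqref{conc}, these bounds show that $\epsilon_k-\epsilon_n$ lies in $(0,1)$ for $k=n-2,n-1,n+1$. It exceeds $1$ for $k\le n-3$ and for $k=n+3$. All excited levels exceed $\epsilon_n+2$, by Eq.~\eqref{gap}. Adding an integer $p\ge0$ therefore gives $\epsilon_n+1$ only in the two cases of (b).

{\it Proof of (a).} In the state $\psi_k$, let $\nu_k=\langle q\rangle$ and $\kappa_k=k/4-\langle S_z^2\rangle$. The trial state $q=0$ gives $\langle\tilde h_k\rangle\le0$, so
\begin{equation}
2\gamma\nu_k\le\kappa_k\le k/4 .\label{nu}
\end{equation}
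For $k\le n+3$, Eq.~\eqref{gam} then gives $\nu_k\le\min(k/8,3/4)$. Since $\partial_\gamma\epsilon_k=-k+2\nu_k$,
\[
\partial_\gamma\delta=-2+2(\nu_{n+2}-\nu_n)<0 .
\]

\subsection*{III. Six or more bosons: the amplitudes}

We need three estimates. First, for $1\le k\le n+3$ we have $\langle S_x\rangle\ge3k/8$ and
\[
\langle S_y^2\rangle\le\tfrac k2(\tfrac k2+1)-\langle S_x\rangle^2\le\tfrac k2+k\nu_k\le\tfrac54k .
\]
The uncertainty relation gives $\langle S_z^2\rangle\ge9k/320>k/36$. With Eq.~\eqref{nu},
\begin{equation}
\kappa_k<\frac{2k}9,\qquad\nu_k<\frac k9,\qquad\frac{\kappa_k}{k-\nu_k}<\frac14 .\label{kap}
\end{equation}

Second, commute $b_+$ and $b_+^\dagger$ with Eq.~\eqref{ht}. For $Z=S_z^2-(n_L+n_R)/4$ one finds, in $\psi_k$,
\[
\langle b_+^\dagger[Z,b_+]\rangle=\kappa_k,\qquad\langle b_+[Z,b_+^\dagger]\rangle=\nu_k/2-\kappa_k .
\]
The mean excitation energies of the normalized vectors $b_+\psi_k$ and $b_+^\dagger\psi_k$ are therefore
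\begin{equation}
x_k^-=\frac{\kappa_k}{k-\nu_k}-\eta_k,\quad x_k^+=\eta_{k+1}-\frac{\kappa_k-\nu_k/2}{k+1-\nu_k}.
\end{equation}
Both are nonnegative. Hence $\eta_k\le1/4$ and $x_k^-\le1/4$ for $k\le n+3$, and $x_n^+\le1/4$. Using $\nu_k/2\le\kappa_k/4$ and $x_{n+1}^\pm\ge0$, we also get
\begin{equation}
\eta_{n+2}\ge\frac34\,\frac{n+1-\nu_{n+1}}{n+2-\nu_{n+1}}\,\eta_{n+1}\ge\frac12\eta_{n+1}.\label{eta}
\end{equation}
Write $\mu=\mu_{n+2}$. Equation \eqref{mu} gives $\mu=3/4+(\eta_{n+1}-\eta_{n+2})/2$ and $\mu_{n+3}\ge1+\bar\eta$. With Eq.~\eqref{eta}, it follows that
\begin{equation}
0<\mu\le7/8,\qquad\mu_{n+3}\ge4\mu/3 .\label{ratio}
\end{equation}

Third, the gap within the even block of $h_{n+1}$ is at least $17/4$. To see this, delete the row and column $q=0$ from $\tilde h_k$, where $4\le k=n+1<2\gamma+2$. The two off-diagonal entries in row $q$ are at most $(q+\frac32)(k-q)/4$ and $(q-\frac12)(k-q+\frac32)/4$. The diagonal entry thus exceeds the off-diagonal sum by at least
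\begin{align*}
4\gamma+(k-2)/8\quad&(q=2),\\
2\gamma q-k/4-q/8\quad&(q\ge4).
\end{align*}
Both exceed $17/4$. Gershgorin's theorem, interlacing, and $\min\tilde h_k\le0$ prove the claim.

{\it Proof of (c).} Let $G_-=(\epsilon_{n+2}-h_{n+1})^{-1}$. Then
\[
\sqrt2\,m=\sum_\pm\langle b_\pm\psi_{n+2}|G_-|b_\pm^\dagger\psi_n\rangle .
\]
By Eq.~\eqref{gap}, $\epsilon_{n+2}$ lies below the odd block. After the signs $(-1)^{\lfloor q/2\rfloor}$ are removed, $G_-$ has nonpositive entries on that block. In the same basis $b_-\psi_{n+2}$ is nonpositive and $b_-^\dagger\psi_n$ is nonnegative. The $b_-$ term is therefore nonnegative.

In the $b_+$ term, both normalized vectors have positive overlap with $\psi_{n+1}$. Each has weight at most $(1/4)/(17/4)=1/17$ outside it. Moreover $G_-=1/\mu>1$ on $\psi_{n+1}$, while its norm is below $1$ on the rest of the even block. The normalized matrix element exceeds $16/17-1/17$. Hence $m>0$.

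Finally put $k=n+2$ and $G_+=(\epsilon_k-h_{k+1})^{-1}$. This operator is negative, with norm $1/\mu_{n+3}$. In the state $\psi_k$,
\[
2\tau=\sum_\pm\pm\langle b_\pm G_+b_\pm^\dagger+b_\pm^\dagger G_-b_\pm\rangle .
\]
Both $b_-$ contributions are nonnegative. The weight bound $1/17$ gives
\begin{align*}
\frac{\langle b_+^\dagger G_-b_+\rangle}{k-\nu_k}&\ge\frac{16}{17\mu}-\frac1{17(17/4-\mu)}\\
&=\frac1\mu\Big(1-\frac1{17-4\mu}\Big)\ge\frac{25}{27\mu}.
\end{align*}
Also $\langle b_+G_+b_+^\dagger\rangle\ge-(k+1-\nu_k)/\mu_{n+3}$, and $k-\nu_k\ge40/9$ by Eq.~\eqref{kap}. Equation \eqref{ratio} now yields
\[
\frac{2\tau\,\mu_{n+3}}{k-\nu_k}\ge\frac43\cdot\frac{25}{27}-\frac{49}{40}=\frac{31}{3240}>0 .
\]
This proves the lemma.

\end{document}
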